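\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\av}{av}

\title{The constant in Spencer's theorem:\\
a lower bound of four thirds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

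\begin{abstract}
Spencer (1985) proved that every $n\times n$ sign matrix has discrepancy at
most $6\sqrt n$. The classical lower bound, due to Olson and Spencer (1978),
is $\sqrt n$ and comes from the orthogonality of a Hadamard matrix. Reis and
Song recently obtained a constant slightly larger than $1$, for large powers
of two, by perturbing a Hadamard matrix. Hadamard matrices themselves had
been proposed as a source of larger lower bounds, but those of Sylvester
have discrepancy only $(1+o(1))\sqrt n$.

We construct Hadamard matrices of arbitrarily large order $n$ with
discrepancy greater than $\frac43\sqrt n$. For every large $n$ we obtain sign
matrices with the same bound, and systems of $n$ sets on $n$ points with
discrepancy greater than $\frac23\sqrt n$. The construction applies a bounded
number of randomized doublings to an arbitrary Hadamard matrix. At some
intermediate level, the image of each sign vector splits into a sparse part
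and a Gaussian part. We bound the probability that their sum is then mapped
into a small cube, using the convex dual of a two-moment entropy problem and
the Brascamp--Lieb inequality.
\end{abstract}

\section{Introduction}

For a real $n\times n$ matrix $A$ let
\[
  \disc(A)=\min_{x\in\{-1,1\}^n}\|Ax\|_\infty ,
  \qquad\text{and put}\qquad
  K_n=\frac1{\sqrt n}\max_{A\in\{-1,1\}^{n\times n}}\disc(A).
\]
The discrepancy of a set system is that of its $0/1$ incidence matrix.
Spencer \cite{spencer} proved that $K_n\le6$. In the other direction, a
Hadamard matrix $H$ of order $n$ satisfies $\|Hx\|_2=n$ for every sign vector
$x$, so $\disc(H)\ge\sqrt n$. This argument, which goes back to Olson and
Spencer \cite{olson}, also gives set systems of discrepancy at least
$\frac12\sqrt n$.

Bandeira \cite[Section~6]{bkmr} asked how large $K_n$ can be, conjectured
that $\limsup K_n>1$, and pointed to Hadamard matrices as natural candidates.
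The Sylvester matrices do not suffice: by a theorem of Schmidt
\cite{schmidt}, their discrepancy is $(1+o(1))\sqrt n$. Reis and Song
\cite{reissong} proved the conjecture by giving up orthogonality. For powers
of two $n\ge2^{50}$ they replace a $2^{-22}$ fraction of the columns of a
Hadamard matrix by random sign vectors, and obtain a constant slightly larger
than $1$. They also reduce the leading constant of the upper bound to $3$.

We show that Hadamard matrices do exceed the orthogonality bound by a
constant factor, and that the factor is at least $4/3$.

\begin{theorem}\label{thm:main}
There are absolute constants $L$ and $n_0$ such that the following hold for
all $n\ge n_0$.
\begin{enumerate}
\item[(a)] If $n=2^Lm$ and a Hadamard matrix of order $m$ exists, then some
Hadamard matrix of order $n$ has discrepancy greater than $\frac43\sqrt n$.
This includes all large powers of two.
\item[(b)] $K_n>\frac43$.
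\item[(c)] Some system of at most $n$ subsets of an $n$-point set has
discrepancy greater than $\frac23\sqrt n$.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
We do not determine the limiting behavior of $K_n$; a gap remains between
$4/3$ and $3$. For comparison, the first-moment calculation for a
Haar-distributed orthogonal matrix gives a constant of about $1.339$. That
number is not used below. We do not estimate $L$ or $n_0$. The only numerical
inputs are the few evaluations displayed in Lemmas~\ref{lem:dual},
\ref{lem:count} and~\ref{lem:sparse}.
\end{remark}

The matrices are built by the doubling
$(H_1,H_2)\mapsto\left(\begin{smallmatrix}H_1&H_2\\H_1&-H_2\end{smallmatrix}\right)$,
a special case of the block construction in \cite{dita}. The rows of $H_1$
and $H_2$ are randomly permuted and signed before each step. If $Hx/\sqrt n$
were uniform on its sphere, a union bound over $x$ would finish the proof.
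There are three obstacles to this.

First, the image of a sign vector need not look Gaussian at all. A
concatenation of rows of the smaller Hadamard matrices is mapped, at an
intermediate level, to a vector with very few nonzero entries. We show that
sparsity is the only alternative to Gaussian behavior: for every $x$ there is
a level at which its image is close to a sparse vector plus a vector whose
empirical law is Gaussian on each block (\S\ref{sec:gaussian}). Sparse
vectors are few enough to be handled by a separate union bound, as in
\cite{rv}.

Second, later doublings can spread the sparse part into a vector with entries
of order one and a non-Gaussian empirical law. That law is, however, close to
a symmetric infinitely divisible one, so its characteristic function
essentially dominates the Gaussian one. We bound the remaining entropy
through two moments, using an explicit dual point on each of a few parameter
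intervals (\S\ref{sec:entropy}). Cellwise dual bounds for a two-moment
entropy are used in \cite{shmalo} for the Ising perceptron. Here the dual
points are confined to a region where a theorem of P\'olya \cite{polya} turns
the comparison of characteristic functions into a comparison of entropy
bounds (\S\ref{sec:sparse}).

Third, the variance of the Gaussian part depends on the block and may vanish
on some blocks. Its law is then singular, and a bound by volume times density
says nothing. We use instead the geometric Brascamp--Lieb inequality
\cite{ball}, in the form for correlated Gaussian vectors found in \cite{cdp}.
The resulting loss is offset by the scarcity of sign vectors that have a
large sparse part (\S\ref{sec:assembly}).

\section{The random Hadamard matrix}\label{sec:construction}

Norms and inner products are normalized from now on:
\[
  \langle y,z\rangle=\av_i y_iz_i=\frac1n\sum_{i=1}^ny_iz_i,
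  \qquad \|z\|^2=\langle z,z\rangle .
\]
Thus sign vectors have norm one. Distances refer to this norm. We write
$\kappa=4/3$ and $Q=[-\kappa,\kappa]^n$. The letter $\xi$ denotes a standard
Gaussian variable, and logarithms are natural.

Let $H_0$ be any Hadamard matrix of order $m$, and let $n=2^Lm$. For
$0\le\ell\le L$, the \emph{blocks of level $\ell$} are the consecutive
intervals of length $m_\ell=2^\ell m$ that partition $\{1,\dots,n\}$. When
the level is understood, $\|z\|_j$ is the normalized norm of $z$ on block
$j$, so that $\|z\|^2=\av_j\|z\|_j^2$.

Let $O_0$ be block diagonal with blocks $H_0/\sqrt m$. For $1\le\ell\le L$,
let $S_\ell$ act on each block of level $\ell-1$ by a uniformly random signed
permutation, all these choices being independent. Let $B_\ell$ act on the two
halves of each block of level $\ell$ by $(a,b)\mapsto(a+b,a-b)/\sqrt2$. We
call $B_\ell S_\ell$ a \emph{layer}, and set
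\[
  O_\ell=B_\ell S_\ell O_{\ell-1}.
\]
By induction, $O_\ell$ is orthogonal and block diagonal at level $\ell$, with
entries $\pm m_\ell^{-1/2}$ in its diagonal blocks. So $H=\sqrt n\,O_L$ is a
Hadamard matrix. Let $h=He_1$ be its first column. We prove the following
stable form of Theorem~\ref{thm:main}; the shift by $ch$ is needed only for
part~(c).

\begin{theorem}\label{thm:stable}
There are $\delta>0$ and $L$ such that, with probability tending to one as
$m\to\infty$ and uniformly in $H_0$,
\[
  \dist(O_Lx+ch,\,Q)>\delta
  \qquad\text{for all }x\in\{-1,1\}^n\text{ and }c\in\R .
\]
\end{theorem}

Fix a small $\delta\in(0,1/10)$. We will choose $k$, $\eps$, $L_0$ and $L$,
in this order, as functions of $\delta$, and then let $m\to\infty$. Constants
in $O(\delta)$ are absolute. The symbol $o_\delta(1)$ denotes a quantity
bounded by a function of $\delta$ alone that tends to zero with $\delta$.

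We need two facts about layers. The second is Maurey's martingale argument
\cite{maurey}.

\begin{lemma}[Consecutive layers]\label{lem:layers}
Fix $z\in\R^n$ and let $T=B_{\ell+r}S_{\ell+r}\cdots B_{\ell+1}S_{\ell+1}$,
where $r\ge1$.
\begin{enumerate}
\item[(i)] Each coordinate of $Tz$ in a given block of level $\ell+r$ has the
law of $2^{-r/2}\sum_j\sigma_jz_{I_j}$. Here $j$ runs over the $2^r$ blocks
of level $\ell$ inside it, $I_j$ is uniform in block $j$, $\sigma_j$ is a
uniform sign, and all these variables are independent.
\item[(ii)] Let $F$ be defined on a product set containing all values of
$Tz$, and suppose that changing one coordinate changes $F$ by at most $b/n$.
Then
\[
  \PP\bigl(|F(Tz)-\E F(Tz)|>t\bigr)
  \le2\exp\Bigl(-\frac{t^2n}{8r4^rb^2}\Bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A coordinate after the last layer is $2^{-1/2}$ times the sum of two randomly
signed, uniformly chosen coordinates, one from each half of its block. The
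halves are independent, so (i) follows by induction.

For (ii), reveal the $rn$ columns of $S_{\ell+1},\dots,S_{\ell+r}$ one at a
time. The conditional laws for two possible values of the next column are
coupled by composing that permutation, on the left, with a signed
transposition or a sign change. This alters at most two coordinates at that
stage, hence at most $2^{r+1}$ coordinates of $Tz$. The Doob martingale thus
has increments at most $2^{r+1}b/n$, and Azuma's inequality applies.
\end{proof}

\section{The entropy bounds}\label{sec:entropy}

For $(\beta,\lambda)$ in the rectangle $\Theta=[0,2]\times[0,10]$, set
\[
  \Phi_{\beta,\lambda}(u)
  =\log\int_{-\kappa}^{\kappa}e^{\beta y^2+\lambda uy}\dd y .
\]
Suppose that $|Y|\le\kappa$, $\E Y^2\ge1$ and $\E UY=\tau^2$. By convex
duality, the conditional differential entropy of $Y$ given $U$ is at most
$\E\Phi_{\beta,\lambda}(U)-\beta-\lambda\tau^2$. The next lemma bounds this
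expression for Gaussian $U$. It is essential for \S\ref{sec:sparse} that only
$\beta\ge0$ is used.

\begin{lemma}[Dual points]\label{lem:dual}
Let $0.06\le v\le1$ and $\tau=\sqrt{1-v}$. There is
$(\beta,\lambda)\in\Theta$ with
\begin{equation}\label{eq:dual}
  \E\Phi_{\beta,\lambda}(\tau\xi)-\beta-\lambda\tau^2
  \le\frac12\log(2\pi ev)-\log2-\frac{0.003}{v}.
\end{equation}
\end{lemma}
\begin{proof}
Put $h_0=\frac12\log(2\pi e)-\log2=0.72579\ldots$.

Suppose first that $v\ge0.28$. Let $\alpha=2.3/\kappa^2=1.29375$ and
\[
  Z=\int_{-\kappa}^\kappa e^{\alpha y^2}\dd y
  =\frac83\sum_{j\ge0}\frac{2.3^j}{j!\,(2j+1)}
  =\frac83\cdot2.785\ldots<7.44 .
\]
Take $\lambda=1/v$ and $\beta=\alpha-\tau^2/(2v)$. This point is in $\Theta$
because $\tau^2/(2v)\le9/7<\alpha$. Completing the square gives
\[
  \Phi_{\beta,\lambda}(\tau\xi)
  =\frac{\xi^2}{2v}+\log Z+\frac12\log(2\pi v)+\log q(\xi),
\]
where
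\[
  q(t)=\int_{-\kappa}^\kappa\frac{e^{\alpha y^2}}{Z}\,
  \frac{e^{-(t-\tau y)^2/(2v)}}{\sqrt{2\pi v}}\dd y .
\]
Since $q$ is a probability density, nonnegativity of relative entropy gives
$\E\log q(\xi)\le-\frac12\log(2\pi e)$. The left side of \eqref{eq:dual} is
therefore at most
\[
  \log Z-\alpha+\tfrac12\log v<0.714+\tfrac12\log v .
\]
This suffices, because $h_0-0.003/0.28>0.715$.

For $v\le0.28$ take $\beta=0$ and $\lambda=a/(\kappa\tau)$, with $a=6$ on
$[0.15,0.28]$ and $a=12$ on $[0.06,0.15]$. Then $\lambda<10$, and
\[
  \Phi_{0,\lambda}(\tau\xi)
  =\log\frac{2\kappa\sinh(a|\xi|)}{a|\xi|}
  \le\log\frac\kappa a-\log|\xi|+a|\xi|-e^{-2a|\xi|}.
\]
We have $\E\log|\xi|=-(\gamma+\log2)/2$, with $\gamma$ Euler's constant. The
standard lower bound on Mills' ratio gives
$\E e^{-t|\xi|}\ge\sqrt{2/\pi}\,t/(1+t^2)$. Hence
$\E\Phi_{0,\lambda}(\tau\xi)\le C_a$, where
\[
  C_a=\log\frac\kappa a+\frac{\gamma+\log2}2
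  +\sqrt{\frac2\pi}\Bigl(a-\frac{2a}{1+4a^2}\Bigr),
  \qquad C_6<3.853,\quad C_{12}<7.980 .
\]
It remains to check that $C_a$ is at most
\[
  F_a(v)=h_0+\frac12\log v-\frac{0.003}v+\frac{3a}4\sqrt{1-v}
\]
on the corresponding interval. The function $F_a$ is concave, and
\[
  F_6(0.28)>3.89,\quad F_6(0.15)>3.90,\quad
  F_{12}(0.15)>8.05,\quad F_{12}(0.06)>7.99. \qedhere
\]
\end{proof}

We also need the entropy of the sign vectors. For $0\le v\le1$ write
$v=4p(1-p)$ with $p\le1/2$, and let
\[
  \ent(v)=-p\log p-(1-p)\log(1-p).
\]
For $v>1$ set $\ent(v)=\log2$.

\begin{lemma}[Sign vectors in a ball]\label{lem:count}
A ball of normalized radius $r$ in $\R^N$ contains at most
$e^{N\ent(r^2)}$ sign vectors. Moreover, for $0\le v\le1$,
\begin{equation}\label{eq:ent}
  \ent(v)\le\tfrac12\bigl(\min(4v,1)-v\bigr)+\tfrac12\log_+(4v)+0.0027 .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $r<1$ and that the center $a$ is nonzero. A sign vector
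$x$ in the ball satisfies
\[
  \langle x,a\rangle\ge\tfrac12(1-r^2+\|a\|^2)\ge t\|a\|,
  \qquad t=\sqrt{1-r^2}.
\]
As $s\mapsto\log\cosh\sqrt s$ is concave,
$\prod_i\cosh(\theta a_i/\|a\|)\le(\cosh\theta)^N$. The number of such $x$ is
therefore at most
$\inf_{\theta\ge0}(2e^{-\theta t}\cosh\theta)^N=e^{N\ent(r^2)}$.

For $v\ge1/4$ use $\ent(v)\le\log2-(1-v)/2$. Then \eqref{eq:ent} follows from
$\frac12\log v+1-v\ge0$, which holds at $1/4$ and $1$ and hence, by
concavity, between them. For $v\le1/4$ we have $p<0.067$ and
\[
  \ent(v)-\tfrac32v\le p\bigl(\log(e/p)-6(1-p)\bigr).
\]
If $p\le0.01$, this is at most
$\sup_p p(\log(e/p)-5.94)=e^{-5.94}<0.0027$. If $p\ge0.01$, it is at most
$p(5.606-5.598)<0.001$.
\end{proof}

\section{The sparse part}\label{sec:sparse}

The last few layers turn a fixed vector into one whose empirical law is that
of a sum of many independent terms of small variance. We show that
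Lemma~\ref{lem:dual} remains valid for such laws. A second estimate will rule
out the range $v<0.06$ that it does not cover.

\begin{lemma}[The last layers]\label{lem:sparse}
There are $k$ with $2^{-k/2}\le\delta^2/100$ and $c_1>0$, depending only on
$\delta$, with the following property. Let $L>k$, let $T$ be the product of
the last $k$ layers, and let $J$ be the first block of level $L-k$. Suppose
that $u$ vanishes on $J$ and has norm at most one on each block of that level.
Suppose that $d$ vanishes off $J$ and has entries $\pm2^{k/2}$ on $J$. Put
$U=Tu$, $D=Td$ and $\tau=\|u\|$. For large $n$, with probability at least
$1-e^{-c_1n}$,
\begin{equation}\label{eq:good1}
  \av_i\Phi_{\beta,\lambda}(U_i)\le\E\Phi_{\beta,\lambda}(\tau\xi)+\delta
  \qquad\text{for all }(\beta,\lambda)\in\Theta,
\end{equation}
and, if $\tau^2\ge0.94$,
\begin{equation}\label{eq:good2}
  \dist\bigl(U+sD,\tfrac12Q\bigr)^2\ge0.251
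  \qquad\text{for all }|s|\le\tfrac32 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:layers}(i), each $U_i+sD_i$ has the law of $X+s\sigma$.
Here $\sigma$ is an independent uniform sign, and $X$ is a sum of independent
symmetric variables with variances $t_j\le2^{-k}$ and $\sum t_j=\tau^2\le1$.
For $\omega^2\le2^{k+1}$,
\[
  \E\cos\omega X\ge\prod_j\bigl(1-\tfrac12\omega^2t_j\bigr)
  \ge e^{-\omega^2\tau^2/2}-2^{-k}\omega^4 .
\]
Also $e^{-\omega^2\tau^2/2}-\E\cos\omega X\le\min(2,\omega^2)$ for every
$\omega$. Let $\rho$ be a positive measure on $(0,\infty)$ with
$\int\min(1,\omega^2)\dd\rho<\infty$. Dominated convergence gives
\begin{equation}\label{eq:cf}
  \sup_X\int\bigl(e^{-\omega^2\tau^2/2}-\E\cos\omega X\bigr)_+\dd\rho(\omega)
  \longrightarrow0\qquad(k\to\infty),
\end{equation}
the supremum being over all such sums $X$.

We first bound the mean of the left side of \eqref{eq:good1}. P\'olya's
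theorem \cite{polya} states that if $f$ is positive, nondecreasing and
integrable on $(0,1)$, then the entire function
$z\mapsto\int_0^1f(t)\cos(zt)\dd t$ has only real zeros. For $\beta\ge0$, the
even entire function $M(s)=\int_{-\kappa}^\kappa e^{\beta y^2+sy}\dd y$ of
exponential type therefore has only imaginary zeros $\pm ia_j$. Hadamard
factorization gives $M(s)=M(0)\prod_j(1+s^2/a_j^2)$. Since
\[
  \log\Bigl(1+\frac{s^2}{a^2}\Bigr)
  =2\int_0^\infty(1-\cos\omega s)\,e^{-a\omega}\frac{\dd\omega}\omega
  \qquad(a>0),
\]
we can write
$\Phi_{\beta,\lambda}(y)=\Phi_{\beta,\lambda}(0)+\int(1-\cos\omega y)\dd\rho$
with $\rho\ge0$ and $\int\omega^2\dd\rho=2\lambda^2\sum_ja_j^{-2}<\infty$. By
\eqref{eq:cf}, for large $k$,
\begin{equation}\label{eq:mean1}
  \E\Phi_{\beta,\lambda}(X)\le\E\Phi_{\beta,\lambda}(\tau\xi)+\delta/2 .
\end{equation}
The function $\Phi_{\beta,\lambda}(y)$ is Lipschitz in $(\beta,\lambda)$ with
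constant $2(1+|y|)$. A finite net thus shows that one $k$ serves for all of
$\Theta$.

For \eqref{eq:good2} put $a=2/3$ and
\[
  \chi(y)=y^2-(|y|-a)_+^2
  =\frac4\pi\int_0^\infty(1-\cos\omega y)\frac{\sin a\omega}{\omega^3}\dd\omega .
\]
The two expressions agree because both are even, vanish at zero, and have
distributional second derivative $2\cdot\mathbf1_{|y|<a}$. The squared
distance in \eqref{eq:good2} equals $\tau^2+s^2-\av_i\chi(U_i+sD_i)$. By
Jensen's inequality its mean satisfies
\[
  \E(|X+s\sigma|-a)_+^2\ge\E(|X|-a)_+^2=\tau^2-\E\chi(X).
\]
Use \eqref{eq:cf} where $\sin a\omega\ge0$, and $\E\cos\omega X\le1$
elsewhere. Up to an error that vanishes as $k\to\infty$, this gives
\[
  \E\chi(X)-\E\chi(\tau\xi)
  \le\frac{4a^2}\pi\int_0^\infty\frac{(\sin t)_-}{t^3}\dd t
  \le\frac{4a^2\zeta(3)}{\pi^4}<0.02195 .
\]
In the middle step we bounded $t^{-3}$ by its chord on each interval
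$[(2j-1)\pi,2j\pi]$. Next let $\varphi$ and $\Psi$ be the standard Gaussian
density and upper tail, and put $t=a/\tau$. Then
\[
  \tau^2-\E\chi(\tau\xi)=\E(|\tau\xi|-a)_+^2
  =2\tau^2\bigl((1+t^2)\Psi(t)-t\varphi(t)\bigr).
\]
This increases with $\tau$. At $\tau^2=0.94$ we have $t=0.68761\ldots$,
$\Psi(t)=0.24584\ldots$ and $\varphi(t)=0.31494\ldots$, and the value exceeds
$0.2735$. So for large $k$ the mean squared distance is at least $0.2515$.

Finally we pass from means to high probability. By Lipschitz continuity it is
enough to treat finitely many $(\beta,\lambda)$ and $s$, their number
depending only on $\delta$. Each function $f$ being averaged, namely
$\Phi_{\beta,\lambda}$ or $\chi$, satisfies $|f(y)|\le C(1+|y|)$ with $C$
absolute. Since $\|U+sD\|\le2$, replacing $f$ by $f\mathbf1_{|y|\le R}$
changes both the empirical average and its mean by $O(1/R)$. Choose $R$ large
in terms of $\delta$ and apply Lemma~\ref{lem:layers}(ii).
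\end{proof}

Let $0<\eps<2^{-k}$, and call a level $\ell$ \emph{low} if
$m_\ell\le\eps n$. For a low level define two families.
\begin{itemize}
\item $\cU_\ell$ consists of the vectors $u\in\Z^n$ that have at most
$\eps n$ nonzero entries, vanish on $J$, and satisfy $\|u\|_j\le1$ on every
block of level $\ell$.
\item $\cD_\ell$ consists of the vectors with entries $\pm\sqrt{n/m_\ell}$ on
the first block of level $\ell$ and zero elsewhere.
\end{itemize}
Both families are invariant under $S_{\ell+1}$. Every $u\in\cU_\ell$ has
$\sum_i|u_i|\le r:=\lfloor\sqrt\eps\,n\rfloor$, so
$|\cU_\ell|\le2^r\binom{n+r}r$. Also $|\cD_\ell|\le2^{\eps n}$. We fix
$\eps$, depending only on $\delta$, so small that
\begin{equation}\label{eq:net}
  |\cU_\ell|\,|\cD_\ell|\le\exp\bigl(n\min(\delta,c_1/2)\bigr).
\end{equation}
Factor
\begin{equation}\label{eq:factor}
  O_L=W_\ell S_{\ell+1}O_\ell,\qquad
  W_\ell=B_LS_L\cdots B_{\ell+2}S_{\ell+2}B_{\ell+1}.
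\end{equation}
The three factors of $O_L$ are independent. Call $W_\ell$ \emph{good} if the
conclusions \eqref{eq:good1} and \eqref{eq:good2} hold for $U=W_\ell u$ and
$D=W_\ell d$, for all $u\in\cU_\ell$ and $d\in\cD_\ell$.

A low level is less than $L-k$. The factors of $W_\ell$ up to $B_{L-k}$ carry
each pair $(u,d)$ to a pair satisfying the hypotheses of
Lemma~\ref{lem:sparse}. Conditioning on those factors and using
\eqref{eq:net}, we obtain
\begin{equation}\label{eq:goodprob}
  \PP(W_\ell\text{ is good})\ge1-e^{-c_1n/2}.
\end{equation}

\section{The Gaussian part}\label{sec:gaussian}

Write $\cW_p$ for the Wasserstein distance of order $p$, and $\mu_j(z)$ for
the empirical law of the coordinates of $z$ in block $j$. For
$u\in\cU_\ell$ put $v_j=1-\|u\|_j^2$. We say that a sign vector $x$ has
\emph{type} $(\ell,u)$ if
\begin{equation}\label{eq:type}
  \av_j\cW_2^2\bigl(\mu_j(O_\ell x-u),\,N(0,v_j)\bigr)\le\delta^2,
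\end{equation}
where $j$ runs over the blocks of level $\ell$. A vector may have several
types.

\begin{lemma}[Sparse plus Gaussian]\label{lem:type}
There is $L_0$, depending only on $\delta$, such that the following holds for
$L=L_0+\lceil\log_2(1/\eps)\rceil$. With probability tending to one, every
sign vector has a type $(\ell,u)$ with $\ell\le L_0$.
\end{lemma}
\begin{proof}
All levels $\ell\le L_0$ are low. Let $\eta=\delta/10$ and $R_0=1$. Given
$R_i$, choose $r_i\ge1$ with the following property. Any sum of independent
symmetric variables, each bounded by $R_i2^{-r_i/2}$ and with total variance
at most one, is within $\eta$ in $\cW_2$ of the centered Gaussian of the same
variance. This is possible by Lindeberg's theorem and a subsequence argument,
since weak convergence together with convergence of second moments implies
$\cW_2$ convergence. Then choose $R_{i+1}>R_i$ with
$R_{i+1}^2\ge2^{r_i}/\eps$. Let $I=\lceil\eta^{-2}\rceil$ and
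$r_*=\max_{i<I}r_i$.

Fix $x$ and a level $\ell\le L_0-r_*$, and condition on $z=O_\ell x$. This
vector has norm one on each block. For some $i<I$, its restriction $e$ to the
coordinates with absolute value in $(R_i,R_{i+1}]$ has $\|e\|\le\eta$. Write
$z=w+e+b$, where $w$ holds the smaller entries and $b$ the larger ones. Let
$w',e',b'$ be their images under the next $r_i$ layers. On every block of
level $\ell'=\ell+r_i$,
\begin{equation}\label{eq:split}
  \|w'\|_j^2+\|e'\|_j^2+\|b'\|_j^2=1 .
\end{equation}
A layer at most doubles the size of a support. So $b'$ has at most
$2^{r_i}n/R_{i+1}^2\le\eps n$ nonzero entries.

The entries of $w'$ are bounded by $M=R_i2^{r_i/2}$. By
Lemma~\ref{lem:layers}(i), those in block $j$ have a common law $\nu_j$, and
$\cW_2(\nu_j,N(0,\|w'\|_j^2))\le\eta$. Consider
\[
  F=\av_j\cW_1(\mu_j(w'),\nu_j).
\]
The distance $\cW_1$ is the $L^1$ distance between distribution functions.
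Lemma~\ref{lem:layers}(ii), applied within one block to each value of the
empirical distribution function, shows that $\E F\to0$ as $m\to\infty$,
uniformly in $z$. Changing one coordinate within $[-M,M]$ changes $F$ by at
most $2M/n$. Applying the same lemma to $F$, we find that
\begin{equation}\label{eq:window}
  \av_j\cW_2^2(\mu_j(w'),\nu_j)\le2MF\le\eta^2
\end{equation}
except with probability at most $e^{-c_0n}$, for large $m$. The constant
$c_0>0$ depends only on $\delta$, and in particular not on $\ell$ or $L$.

Round the entries of $b'$ to integers, toward zero, and set those in $J$ to
zero. The result $u$ lies in $\cU_{\ell'}$, and
$\|b'-u\|\le\sqrt\eps+2^{-k/2}\le\delta^2/50$. By \eqref{eq:split} we have
$v_j\ge\|w'\|_j^2$ and
\[
  \av_j\bigl(\sqrt{v_j}-\|w'\|_j\bigr)^2
  \le\av_j\bigl(v_j-\|w'\|_j^2\bigr)
  \le\eta^2+2\|b'-u\|\le\delta^2/20 .
\]
Now $O_{\ell'}x-u=w'+e'+(b'-u)$. On the event \eqref{eq:window}, the triangle
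inequality bounds the square root of the left side of \eqref{eq:type} by
$3\eta+\delta^2/50+\delta/\sqrt{20}<\delta$. So $x$ has type $(\ell',u)$.

Take $L_0=\lceil1/c_0\rceil r_*$, and apply this conditional estimate at the
levels $0,r_*,\dots,L_0-r_*$ in turn. A fixed $x$ has no type with
probability at most $e^{-n}$. There are only $2^n$ sign vectors.
\end{proof}

The geometric Brascamp--Lieb inequality \cite{ball} has the following
Gaussian form. Let $\omega_i\in\R^n$ have Euclidean length one, and let
$c_i>0$ satisfy $\sum_ic_i\omega_i\omega_i^\top=I$. For a standard Gaussian
vector $Z$ and measurable functions $f_i\ge0$,
\begin{equation}\label{eq:bl}
  \E\prod_if_i(\omega_i^\top Z)^{c_i}\le\prod_i\bigl(\E f_i(\xi)\bigr)^{c_i}.
\end{equation}
The same holds when $\sum_ic_i\omega_i\omega_i^\top\preceq I$: add rank-one
terms to reach $I$, and attach to them the constant function $1$.

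\begin{lemma}[Probability of reaching the cube]\label{lem:cube}
Fix a low level $\ell$, a good matrix $W=W_\ell$, vectors $u\in\cU_\ell$ and
$d\in\cD_\ell$, and $|c|\le3$. Let $g$ have independent entries, with law
$N(0,v_j)$ in block $j$. Let $\cE(u,d,c)$ be the event that
\[
  \max_j\bigl|\|g\|_j^2-v_j\bigr|\le\delta,\qquad
  \bigl|\|u+g\|-1\bigr|\le2\delta,\qquad
  \dist\bigl(W(u+cd+g),Q\bigr)\le4\delta .
\]
If $\delta$ is small enough, then
\[
  \PP\bigl(\cE(u,d,c)\bigr)
  \le\exp\Bigl(-n\bigl[\av_j\ent(v_j)+0.0003-o_\delta(1)\bigr]\Bigr).
\]
\end{lemma}
\begin{proof}
Put $U=Wu$, $D=Wd$, $G=Wg$ and $Y=U+cD+G$. Let $v=\av_jv_j$ and
$\tau^2=\|u\|^2=1-v$. We have $\|D\|=1$ and $\langle U,D\rangle=0$. On
$\cE=\cE(u,d,c)$ we also have $\|G\|^2=v+O(\delta)$ and
$\langle U,G\rangle=O(\delta)$. Since $d$ is supported on one block,
$|\langle G,D\rangle|\le\sqrt{2\eps}\le\delta$. Thus, on $\cE$,
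\begin{equation}\label{eq:moments}
  \|Y\|^2=1+c^2+O(\delta),\qquad
  \langle U,Y\rangle=\tau^2+O(\delta),\qquad
  \|U-G\|=1+O(\delta).
\end{equation}
As $U+\frac c2D=\frac12Y+\frac12(U-G)$, the event $\cE$ forces
$\dist(U+\frac c2D,\frac12Q)\le\frac12+O(\delta)$. If $v<0.06$, this
contradicts \eqref{eq:good2} for small $\delta$, and $\cE$ is empty. Assume
from now on that $v\ge0.06$.

We first cap the variances. Let
\[
  s_j=\min(v_j,\tfrac14),\qquad s=\av_js_j,\qquad \theta=4s\in[v,1].
\]
Let $\widetilde\PP$ be the law under which $g$ has variance $s_j$ in block
$j$. Only blocks with $v_j>1/4$ are affected. Each of them contributes
\[
  m_\ell\bigl[-\tfrac12\log(4v_j)+\tfrac12(4-1/v_j)\|g\|_j^2\bigr]
\]
to the log-likelihood ratio. Since $\av_j(4v_j-1)_+=4v-\theta$, on $\cE$ we
have
\begin{equation}\label{eq:ratio}
  \frac1n\log\frac{\dd\PP}{\dd\widetilde\PP}
  \le-\frac12\av_j\log_+(4v_j)+2v-\frac\theta2+2\delta .
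\end{equation}

By induction on the layers, every row of $W$ has exactly one nonzero entry in
each block of level $\ell$, and these entries have equal absolute values.
Hence every $G_i$ has variance $s$ under $\widetilde\PP$. Let $\Sigma$ be the
diagonal covariance matrix of $g$ under $\widetilde\PP$. The vectors
$\omega_i=s^{-1/2}\Sigma^{1/2}W^\top e_i$ have Euclidean length one, and
$\sum_i\theta\,\omega_i\omega_i^\top=4\Sigma\preceq I$. By \eqref{eq:bl},
\begin{equation}\label{eq:holder}
  \widetilde\E\prod_if_i(G_i)^\theta
  \le\prod_i\bigl(\widetilde\E f_i(G_i)\bigr)^\theta
  \qquad\text{for all }f_i\ge0 .
\end{equation}

Take the dual point $(\beta,\lambda)$ that Lemma~\ref{lem:dual} provides for
$v$. Let $y^\circ$ be the point of $[-\kappa,\kappa]$ nearest to $y$, and set
\[
  p_i(y)=\exp\Bigl(\beta(y^\circ)^2+\lambda U_iy^\circ
  -\Phi_{\beta,\lambda}(U_i)-\frac{(y-y^\circ)^2}\delta\Bigr).
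\]
On $[-\kappa,\kappa]$ this is a probability density whose logarithm is
Lipschitz with constant $A_i=6+10|U_i|$. It is therefore at most $eA_i$, and
$\int_\R p_i\le1+eA_i\sqrt{\pi\delta}$. Apply \eqref{eq:holder} to
\[
  f_i(y)=p_i(U_i+cD_i+y)\,\sqrt{2\pi s}\,e^{y^2/(2s)},
\]
for which $\widetilde\E f_i(G_i)=\int_\R p_i$. As $\av_i|U_i|\le1$, the right
side of \eqref{eq:holder} is at most $\exp(n\,o_\delta(1))$.

On $\cE$ we have $\|Y-Y^\circ\|\le4\delta$. Using \eqref{eq:moments},
$\beta\ge0$ and $s\ge0.015$, and then \eqref{eq:good1} and \eqref{eq:dual},
we get
\begin{align*}
  \av_i\log f_i(G_i)
  &\ge\beta+\lambda\tau^2-\av_i\Phi_{\beta,\lambda}(U_i)
     +\frac12\log(2\pi s)+\frac v{2s}-O(\delta)\\
  &\ge\frac12\log\frac\theta v-\frac12+\frac{0.003}v+\frac{2v}\theta-O(\delta).
\end{align*}
Markov's inequality under $\widetilde\PP$, combined with \eqref{eq:ratio},
now yields
\[
  -\frac1n\log\PP(\cE)
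  \ge\frac\theta2\log\frac\theta v+\frac12\av_j\log_+(4v_j)
  +0.003\,\frac\theta v-o_\delta(1).
\]
Finally, $\theta\ge v$ and
$\theta\log(\theta/v)\ge\theta-v=\av_j(\min(4v_j,1)-v_j)$. The claim follows
from \eqref{eq:ent}.
\end{proof}

\section{Assembly}\label{sec:assembly}

Take $L_0$ and $L$ from Lemma~\ref{lem:type}. We prove
Theorem~\ref{thm:stable} first and then deduce Theorem~\ref{thm:main}.

\emph{The shift.} Points of $Q$ have norm at most $4/3$, while
$\|O_Lx+ch\|\ge|c|-1$. If the conclusion of Theorem~\ref{thm:stable} fails,
it follows that
\begin{equation}\label{eq:bad}
  \dist(O_Lx+ch,Q)\le2\delta
\end{equation}
for some sign vector $x$ and some $c$ in the finite set
$\delta\Z\cap[-3,3]$. Fix such a $c$, a level $\ell\le L_0$, and
$u\in\cU_\ell$. In \eqref{eq:factor}, condition on $O_\ell$ and on a good
$W=W_\ell$. This determines the sign vectors of type $(\ell,u)$, and leaves
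$S=S_{\ell+1}$ uniform.

\emph{The number of vectors of one type.} If $x$ has type $(\ell,u)$, then
\eqref{eq:type} gives
\[
  \av_j\bigl(\|x-O_\ell^{-1}u\|_j-\sqrt{v_j}\bigr)^2\le\delta^2 .
\]
Round each $\|x-O_\ell^{-1}u\|_j\le2$ up to a multiple $r_j$ of $\delta$. The
number of possible sequences $(r_j)$ does not depend on $m$. For each
sequence, Lemma~\ref{lem:count}, applied block by block, leaves at most
$\exp(n\av_j\ent(r_j^2))$ choices of $x$. The function $r\mapsto\ent(r^2)$ is
bounded and uniformly continuous. So for large $m$ the number of sign vectors
of type $(\ell,u)$ is at most
\begin{equation}\label{eq:number}
  \exp\Bigl(n\bigl[\av_j\ent(v_j)+o_\delta(1)\bigr]\Bigr).
\end{equation}

\emph{The probability for one vector.} Fix $x$ of type $(\ell,u)$. Put
$w=O_\ell x-u$ and $d=\sqrt n\,O_\ell e_1\in\cD_\ell$, so that
\[
  O_Lx+ch=W(Su+cSd+Sw).
\]
Let $g_0$ be a Gaussian vector as in Lemma~\ref{lem:cube}, independent of
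$S$. Let $\pi$ be a permutation within the blocks that puts $g_0$ in the same
order as $w$. Then $\|\pi g_0-w\|_j=\cW_2(\mu_j(g_0),\mu_j(w))$. By
\eqref{eq:type} and the law of large numbers, the event
\[
  \|\pi g_0-w\|\le2\delta,\qquad
  \max_j\bigl|\|g_0\|_j^2-v_j\bigr|\le\delta
\]
has probability at least $1/2$ for large $m$, uniformly in $x$, $u$ and
$O_\ell$. It is independent of $S$, hence of the event \eqref{eq:bad}.

The signed permutation $S\pi$ is uniform and independent of $g_0$. Therefore
$g=S\pi g_0$ has the same law as $g_0$. When both events occur,
$\|g-Sw\|\le2\delta$, and $g$ satisfies the conditions defining
$\cE(Su,Sd,c)$. The pair $(Su,Sd)$ lies in $\cU_\ell\times\cD_\ell$, and $Su$
has the same block norms as $u$. Take a union bound over the possible values
of this pair. Lemma~\ref{lem:cube} and \eqref{eq:net} show that the
conditional probability of \eqref{eq:bad} is at most
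\begin{equation}\label{eq:prob}
  2e^{\delta n}
  \exp\Bigl(-n\bigl[\av_j\ent(v_j)+0.0003-o_\delta(1)\bigr]\Bigr).
\end{equation}

\emph{The union bound.} Multiply \eqref{eq:number} by \eqref{eq:prob}; the
entropy terms cancel. Sum over the at most $e^{\delta n}$ choices of $u$ and
the boundedly many choices of $\ell$ and $c$. The total is at most
$\exp(-n[0.0003-o_\delta(1)])$, which tends to zero once $\delta$ is fixed
small enough. By Lemma~\ref{lem:type} and \eqref{eq:goodprob}, with
probability tending to one every sign vector has a type and every $W_\ell$
with $\ell\le L_0$ is good. This proves Theorem~\ref{thm:stable}.

\emph{Hadamard matrices.} A vector at distance more than $\delta$ from $Q$
has a coordinate of absolute value more than $\kappa+\delta$. Thus, for all
large Hadamard orders $m$ and $n=2^Lm$, there is a Hadamard matrix $H$ of
order $n$ with
\begin{equation}\label{eq:final}
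  \|Hx+th\|_\infty>(\tfrac43+\delta)\sqrt n
  \qquad\text{for all }x\in\{-1,1\}^n,\ t\in\R .
\end{equation}
Taking $t=0$ gives Theorem~\ref{thm:main}(a).

\emph{Sign matrices of every order.} Kronecker products give Hadamard
matrices of all orders $2^a12^b$. Since $\log2/\log12$ is irrational, the
ratio of consecutive such numbers tends to one. So for each large $N$ there
is an order $n=2^Lm\le N$ with $n/N\to1$. Let $H$ satisfy the conclusion of
Theorem~\ref{thm:stable}, and let $C$ consist of its first $N-n$ columns. Let
$A$ be any $N\times N$ sign matrix whose first $n$ rows are $(H\;\;C)$. For a
sign vector $(x,x')$, the normalized norm of $Cx'/\sqrt n$ is
$\sqrt{(N-n)/n}$, which tends to zero. Hence $(Hx+Cx')/\sqrt n$ is at
distance more than $\delta/2$ from $Q$, and
\[
  \disc(A)>(\tfrac43+\tfrac\delta2)\sqrt n>\tfrac43\sqrt N
\]
for large $N$. This is part~(b).

\emph{Set systems.} With the same $H$, let
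$A=\frac12(\mathbf1\mathbf1^\top+\diag(h)H)$. Its entries are $0$ and $1$,
and
\[
  Ax=\tfrac12\diag(h)\Bigl(Hx+\Bigl(\sum_ix_i\Bigr)h\Bigr).
\]
By \eqref{eq:final}, $\disc(A)>(\frac23+\frac\delta2)\sqrt n$, which exceeds
$\frac23\sqrt N$ for large $N$. Adding $N-n$ points that belong to no set
gives part~(c), and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
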